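\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dis}{\operatorname{dis}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Vanishing of Phase Chaos in the Subcritical Kuramoto Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite populations of Kuramoto oscillators are observed to be chaotic even when the coupling is too weak for synchronization.
Simulations indicate that this chaos fades as the number $N$ of oscillators grows. Mean-field theory cannot confirm this, because Lyapunov exponents are defined by letting time tend to infinity at fixed $N$.
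In this paper, we prove that the chaos fades at every coupling below the synchronization threshold, uniformly over all trajectories.
For regular and for independent random frequencies, every Lyapunov exponent is $O(N^{-1/2})$ up to logarithmic factors.
The sum of the absolute values of all $N$ exponents, and hence the topological entropy, is $O(\log N)$ in the first case and $O(\log^2N)$ in the second.
The only hypothesis is an upper bound on the number of frequencies in a short interval.
We also construct incoherent solutions which show that, under this hypothesis, both estimates are optimal up to one logarithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\subsection{Background and motivation}
The Kuramoto model is the standard description of synchronization among weakly coupled oscillators with different natural frequencies \citep{kuramoto1984,strogatz2000}.
If the frequencies have an even unimodal density $g$, the incoherent state of the infinite population is stable for couplings below $K_c=2/\{\pi g(0)\}$.
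\citet{strogatz1992} identified the mechanism as Landau damping, and \citet{chiba2015,fernandez2016,dietert2016} proved nonlinear stability. The last of these papers also contains a global stability result obtained by an energy method.

A finite population has richer dynamics.
\citet{popovych2005} found numerically a regime that they called phase chaos, in which half of the Lyapunov exponents are positive and the Lyapunov dimension is almost the number $N$ of oscillators.
\citet{carlu2018} examined the incoherent phase through simulations and a stochastic approximation of the tangent dynamics.
They reported that the largest exponent scales as $1/N$ for regular frequencies and as $(\log N)/N$ for independent ones, and pointed out that it is unclear how to build a rigorous perturbation theory.
The decay of this exponent has since been used to explain other finite-size phenomena \citep{pikovsky2026}.
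Such decay is not automatic for globally coupled systems: simulations show extensive chaos in Landau--Stuart oscillators \citep{ku2015} and chaos in the continuum limit of two interacting Kuramoto populations \citep{bick2018}.

Whether phase chaos in the incoherent phase disappears as $N\to\infty$ has remained mathematically open, and we know of no earlier bound on the exponents that tends to zero.
The difficulty lies in the order of limits.
Comparison with the mean-field equation \citep{lancellotti2005} controls bounded time intervals, whereas Lyapunov exponents depend on the entire future of an orbit.
Over infinite time the orbit can visit highly atypical configurations, and the flow does not preserve a product measure under which such visits would be rare.
We therefore look for estimates that hold along every trajectory.

\subsection{Our contributions}
We bound the tangent flow of the $N$-oscillator model uniformly in time and in the initial phases, throughout the range $K<K_c$.
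There are three main results.

\begin{itemize}
\item In Section~\ref{sec:bounds}, we show that \textbf{all Lyapunov exponents vanish as $N\to\infty$}, at the rate $N^{-1/2}$ up to logarithms (Theorem~\ref{thm:top}).
A trace formula limits the total influence of the mean field on the oscillators (Section~\ref{sec:trace}).
As a result, any orbit can be cut into a small number of intervals on each of which a perturbation grows by at most a constant factor (Section~\ref{sec:quiet}).

\item In the same section, we show that \textbf{the entropy is not extensive} (Theorem~\ref{thm:sum}).
The sum of the absolute values of the exponents grows at most like a power of $\log N$.
Hence all but an arbitrarily small fraction of the spectrum lies on the scale $1/N$, up to logarithms.

\item In Section~\ref{sec:sharp}, we show that \textbf{both bounds are optimal up to one logarithm} under our hypothesis on the frequencies (Theorem~\ref{thm:sharp}).
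We construct subcritical solutions with vanishing order parameter whose largest exponent is at least of order $N^{-1/2}$.
The same family shows that the conclusion of Theorem~\ref{thm:top} fails above $K_c$.
\end{itemize}

These results settle the vanishing of the exponents and their worst-case power of $N$.
We do not prove the faster rates that \citet{carlu2018} observed for the largest exponent of a typical orbit, nor that typical orbits are chaotic.

\subsection{Notation}
For numbers $f_1,\dots,f_N$, write $\avg{f_j}=N^{-1}\sum_{j}f_j$ and $\norm{f}=\avg{|f_j|^2}^{1/2}$.
The singular values of a matrix $\Phi$ are $s_1(\Phi)\ge\dots\ge s_N(\Phi)$, and their sum is $\norm{\Phi}_{\mathrm{tr}}$.
The length of an interval $J$ is $|J|$, and $\mathbf 1\{\cdot\}$ is the indicator function.
The letter $C$ denotes a positive constant that may change from line to line.
It depends only on the number $\kappa$ in Assumption~\ref{asm:density}, except in the proof of Theorem~\ref{thm:sharp}, where it depends only on $g$.

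\section{Problem setup}
\label{sec:setup}
Let $\omega_1,\dots,\omega_N\in\R$ be the natural frequencies and $K>0$ the coupling.
With $u_j=e^{i\theta_j}$ and the order parameter $Z=\avg{u_j}$, the Kuramoto model is
\begin{equation}\label{eq:kuramoto}
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j)=\omega_j+K\Im(Z\bar u_j).
\end{equation}
Denote its flow on the torus by $\varphi_t$.
The derivative $D\varphi_t(\theta)$ is the propagator of the variational equation
\begin{equation}\label{eq:tangent}
\dot x_j=-Kc_jx_j+K\Re(Y\bar u_j),\qquad c_j=\Re(Z\bar u_j),\quad Y=\avg{x_ju_j}.
\end{equation}
The matrix of this system is $K\{B-\operatorname{diag}(c)\}$, where $B_{jk}=N^{-1}\cos(\theta_j-\theta_k)$ is positive semidefinite with trace one and rank at most two.
The Lyapunov exponents of the orbit of $\theta$ are
\[ \lambda_i(\theta)=\lim_{t\to\infty}t^{-1}\log s_i(D\varphi_t(\theta)),\qquad i=1,\dots,N, \]
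whenever these limits exist.
By the multiplicative ergodic theorem \citep{oseledets1968}, they exist almost everywhere for every invariant probability measure.

The norm of the matrix gives the elementary bound $|\lambda_i|\le2K$.
An estimate based on this norm cannot decay with $N$, even when $Z=0$, since $B$ always has an eigenvalue of at least $1/2$.
Any decay must come from the motion of the expanding directions, which is caused by the spread of the frequencies.
We quantify the spread as follows.

\begin{assumption}\label{asm:density}
There are numbers $\kappa\in(0,1)$ and $\varepsilon\in(0,1/3]$ such that every open interval of length $K\varepsilon$ contains at most $(2\kappa/\pi)\varepsilon N$ of the frequencies, counted with multiplicity.
\end{assumption}

We put $L=\log(1/\varepsilon)\ge1$.
The assumption says that the empirical frequency distribution is subcritical at resolution $\varepsilon$, and it forces $N\varepsilon\ge1$.
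It requires no symmetry, moment or non-resonance condition.
In the next two examples, $g$ is a bounded probability density and
\[ K<K_c:=2/(\pi\norm{g}_\infty),\qquad \kappa\in(K/K_c,1). \]
For even unimodal $g$, this $K_c$ is the synchronization threshold.
Every interval of length $K\varepsilon$ has $g$-mass at most $p=(2/\pi)(K/K_c)\varepsilon$.

\begin{example}[Regular frequencies]\label{ex:regular}
Let $\omega_j$ be the quantile of $g$ at level $(j-1/2)/N$.
An interval of length $K\varepsilon$ contains at most $Np+1$ of these points.
Hence Assumption~\ref{asm:density} holds for large $N$ with $\varepsilon=A/N$, where $A$ is a sufficiently large constant.
\end{example}

\begin{example}[Independent frequencies]\label{ex:iid}
Let the $\omega_j$ be independent with density $g$, and take $\varepsilon=A(\log N)/N$.
It suffices to count the frequencies in the $N$ intervals $[\omega_j,\omega_j+K\varepsilon)$.
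Each count is stochastically dominated by $1+\mathrm{Bin}(N-1,p)$.
If $A$ is large, Chernoff's bound shows that it exceeds $(2\kappa/\pi)\varepsilon N$ with probability at most $N^{-3}$.
By the Borel--Cantelli lemma, Assumption~\ref{asm:density} holds almost surely for all large $N$.
\end{example}

\section{Time-uniform bounds on the tangent flow}
\label{sec:bounds}
Replacing $t$ by $Kt$ and $\omega_j$ by $\omega_j/K$ reduces the problem to $K=1$ and leaves $\kappa$ and $\varepsilon$ unchanged.
In Sections \ref{sec:trace} and~\ref{sec:quiet}, we take $K=1$ and fix an arbitrary solution of \eqref{eq:kuramoto}.

\subsection{Influence of the mean field}
\label{sec:trace}
For a bounded time interval $J$, define
\[ E(J)=\int_J|Z|^2\dd t,\qquad X_j(J)=\int_J\Re(Z\bar u_j)\dd t,\qquad \Delta_j(J)=\int_J\Im(Z\bar u_j)\dd t. \]
Here $X_j$ is the contraction that the mean field exerts on oscillator $j$, and $\Delta_j$ is the deviation of that oscillator from free rotation.
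Since $Z=\avg{u_j}$,
\begin{equation}\label{eq:balance}
\avg{X_j(J)}=E(J).
\end{equation}

To estimate these quantities, we regard $Z$ as a given signal.
Oscillators driven by such a signal evolve by M\"obius transformations \citep{watanabe1994,marvel2009}, and the frequency can be continued to a half-plane as in \citet{ott2008}.
After a time shift, let $J=[0,h]$.
For $\Im\omega\ge0$, define $z(t,\omega)$ and $W(\omega)$ by
\begin{equation}\label{eq:riccati}
\dot z=i\omega z+\tfrac12(Z-\bar Zz^2),\quad z(0,\omega)=0,\qquad W(\omega)=\frac12\int_J\bar Z(t)z(t,\omega)\dd t.
\end{equation}

\begin{lemma}[Trace formula]\label{lem:trace}
The function $W$ is holomorphic in the upper half-plane and continuous on its closure.
Its real part is nonnegative and is the Poisson integral of its boundary values. Moreover,
\[ \int_\R\Re W\dd x=\frac\pi4E(J),\qquad \int_\R\min(1,\Re W+|W|^2)\dd x\le\frac{3\pi}4E(J). \]
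\end{lemma}

The first identity is the classical nonlinear Plancherel formula for the Dirac scattering transform \citep[see, e.g.,][]{muscalu2003}; we include the short proof.
The next lemma shows that $W$ controls a driven oscillator regardless of its initial phase.

\begin{lemma}\label{lem:test}
Let $x\in\R$, and let $\vartheta$ be any solution of $\dot\vartheta=x+\Im(Ze^{-i\vartheta})$ on $J$.
For $y>0$, put $U=\Re W(x+iy)$. Then
\begin{align}
\Big|\int_J\Re(Ze^{-i\vartheta})\dd t\Big|&\le2U+2\min\{\log2,(2U)^{1/2}\}+y|J|,\label{eq:test-X}\\
\Big|\int_J\Im(Ze^{-i\vartheta})\dd t\Big|^2&\le40\{\Re W(x)+|W(x)|^2\}.\label{eq:test-D}
\end{align}
\end{lemma}

Averaged over the frequencies, the leading term in \eqref{eq:test-X} is at most about $\kappa E(J)$, while \eqref{eq:balance} requires the average contraction to equal $E(J)$.
Since $\kappa<1$, this bounds $E(J)$.

\begin{proposition}\label{prop:increments}
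Under Assumption~\ref{asm:density}, every bounded interval $J$ satisfies $E(J)\le C(1+\varepsilon|J|)$ and
\[ \avg{\min\{|X_j(J)|,X_j(J)^2\}}+\avg{\min\{1,\Delta_j(J)^2\}}\le C\{E(J)+\varepsilon|J|\}. \]
\end{proposition}

The right-hand side is additive in $J$.
The estimate can therefore be summed over any partition of an interval of length $O(1/\varepsilon)$, and the total stays bounded.

\subsection{Stability on quiet intervals}
\label{sec:quiet}
The matrix $B$ involves the second harmonic of the phases as well as the first, so smallness of $Z$ does not suffice to control \eqref{eq:tangent}.
A dyadic decomposition of Rademacher--Menshov type gives the missing estimate.

\begin{proposition}\label{prop:second}
Under Assumption~\ref{asm:density}, for all complex constants with $|\alpha_j|\le1$ and all intervals with $|J|\le1/\varepsilon$,
\[ \int_J|\avg{\alpha_ju_j(t)^2}|^2\dd t\le CL^2. \]
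\end{proposition}

Let $G_s(\tau)=\avg{u_j(s)^2e^{2i\omega_j\tau}}$.
This is the second harmonic that would be seen at time $s+\tau$ if the coupling were switched off at time $s$.
Define
\begin{equation}\label{eq:defect}
Q(s,h)=hE([s,s+h])+h\int_0^h|G_s(\tau)|^2\dd\tau+\varepsilon^2h^2.
\end{equation}

\begin{lemma}\label{lem:quiet}
Under Assumption~\ref{asm:density}, there is $\delta>0$, depending only on $\kappa$, such that if $Q(s,h)\le\delta^2$, then every solution of \eqref{eq:tangent} satisfies $\norm{x(s+h)}\le C\norm{x(s)}$.
\end{lemma}

We call $[s,s+h]$ \emph{quiet} if $Q(s,h)\le\delta^2$.
The constant in Lemma~\ref{lem:quiet} does not depend on $h$.
The proof uses variation of constants and bounds the resulting time-dependent weights through their arc length, as \citet{li2026} do for empirical gradient flows.
It then applies the large sieve with its sharp leading constant, which allows $\kappa$ to be arbitrarily close to one.

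\subsection{Main results}
\label{sec:main}
We return to general $K$.
By Propositions \ref{prop:increments} and~\ref{prop:second}, a time interval of length $1/\varepsilon$ can be covered, apart from its two ends, by $O(L\varepsilon^{-1/2})$ quiet intervals.
This leads to the first theorem.

\begin{theorem}[Vanishing of the Lyapunov exponents]\label{thm:top}
Under Assumption~\ref{asm:density}, for every initial condition $\theta$ and every $t\ge0$,
\[ \max_{1\le i\le N}|\log s_i(D\varphi_t(\theta))|\le CL\{(Kt)^{1/2}+\varepsilon^{1/2}Kt\}. \]
In particular, every Lyapunov exponent satisfies $|\lambda_i|\le CK\varepsilon^{1/2}L$.
\end{theorem}

Most exponents are much smaller than this.
To see it, we remove the diagonal part of \eqref{eq:tangent} by a time-dependent change of scale in each coordinate.
The scales are reset often enough that the transformed matrix $B$ has bounded trace norm on average, and Proposition~\ref{prop:increments} bounds the cost of the resets.

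\begin{theorem}[Non-extensive entropy]\label{thm:sum}
Under Assumption~\ref{asm:density}, for every initial condition $\theta$ and every $t\ge0$,
\[ \sum_{i=1}^N|\log s_i(D\varphi_t(\theta))|\le CLN(1+\varepsilon Kt). \]
In particular, $\sum_i|\lambda_i|\le CKN\varepsilon L$, and the topological entropy satisfies $h_{\mathrm{top}}(\varphi_1)\le CKN\varepsilon L$.
\end{theorem}

Table~\ref{tab:rates} gives the resulting rates in Examples \ref{ex:regular} and~\ref{ex:iid}.
For any $\gamma\in(0,1)$, Theorem~\ref{thm:sum} also shows that all but $\gamma N$ of the exponents satisfy $|\lambda_i|\le CK\varepsilon L/\gamma$.
This is within one logarithm of the scales $1/N$ and $(\log N)/N$ in \citet{carlu2018}.
Thus, even if half of the exponents are positive, the entropy per oscillator tends to zero.

\begin{table}[!ht]
\caption{Bounds valid for every fixed $K<K_c$, simultaneously for all orbits.}
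\label{tab:rates}
\centering
\begin{tabular}{l|cc}
\hline
Frequencies & $\max_i|\lambda_i|$ & $\sum_i|\lambda_i|$ and $h_{\mathrm{top}}$\\
\hline
Regular & $O(N^{-1/2}\log N)$ & $O(\log N)$\\
Independent (almost surely) & $O(N^{-1/2}\log^{3/2}N)$ & $O(\log^2N)$\\
\hline
\end{tabular}
\end{table}

\section{Optimality of the bounds}
\label{sec:sharp}
In this section we exhibit solutions that nearly attain Theorems \ref{thm:top} and~\ref{thm:sum}.

\subsection{A family of incoherent solutions}
\label{sec:family}
Let $g$ be an even, Lipschitz, compactly supported density that equals its maximum on an interval $[-a,a]$ with $a>0$. A trapezoid is an example.
Let $N=4n$ with $n$ odd, and for $|k|<n/2$ let $\nu_k$ be the quantile of $g$ at level $1/2+k/n$, chosen so that $\nu_{-k}=-\nu_k$.
We give each frequency $\nu_k$ to four oscillators.
As in Example~\ref{ex:regular}, Assumption~\ref{asm:density} holds with $\varepsilon=A/N$ whenever $K<K_c$.
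With $b=1/\{ng(0)\}$, we have $\nu_k=kb$ for $|k|b\le a$.

Take complex numbers $\beta_k$ with $|\beta_k|\le1/2$ and $\beta_k=0$ for $|k|b>a$.
Write $\beta_k=(v_k^2+\tilde v_k^2)/2$ with $|v_k|=|\tilde v_k|=1$, and place the four oscillators of group $k$ at
\begin{equation}\label{eq:family}
\pm v_ke^{i\nu_kt},\qquad \pm\tilde v_ke^{i\nu_kt}.
\end{equation}
Then $Z\equiv0$, so \eqref{eq:family} solves \eqref{eq:kuramoto}, and the matrix of \eqref{eq:tangent} is $KB$.

The vectors of the form $x_j=\Re(y_k\bar u_j)$, where $k$ is the group of $j$ and $y_k\in\mathbb C$, make up a subspace that does not depend on time.
It contains the range of the symmetric matrix $B$, so the tangent flow is the identity on its orthogonal complement.
On the subspace, $\norm{x}^2$ lies between $1/4$ and $3/4$ times $n^{-1}\sum_k|y_k|^2$, and \eqref{eq:tangent} becomes
\begin{equation}\label{eq:reduced}
\dot y_k=i\nu_ky_k+KY,\qquad Y=\frac1{2n}\sum_k(y_k+\beta_ke^{2i\nu_kt}\bar y_k).
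\end{equation}
This system has period $\pi/b$, so the Lyapunov exponents of \eqref{eq:family} exist by Floquet theory.

\subsection{Lower bounds}
\begin{theorem}\label{thm:sharp}
In the setting of Section~\ref{sec:family}, the following holds.
\begin{enumerate}
\item[(i)] Every solution \eqref{eq:family} has $\sum_i|\lambda_i|=K$.
\item[(ii)] There is $K_0<K_c$ such that for each $K\in(K_0,K_c)$ there is $c>0$ with the following property: for all large odd $n$, some solution \eqref{eq:family} has $\lambda_1\ge cN^{-1/2}$.
\item[(iii)] For each $K>K_c$ there is $c>0$ such that, for all large odd $n$, some solution \eqref{eq:family} has $\lambda_1\ge c$.
\end{enumerate}
\end{theorem}

For these frequencies and $K<K_c$, the upper bounds are $\sum_i|\lambda_i|=O(\log N)$ and $\lambda_1=O(N^{-1/2}\log N)$.
Parts (i) and (ii) match them up to a factor $\log N$.

For (ii), we choose the $\beta_k$ so that the second harmonic is a chirp. It has amplitude of order $N^{-1/2}$, and its frequency sweeps across a fixed band in a time of order $N$.
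A perturbation whose frequency follows the sweep is then in parametric resonance at all times.

\section{Discussion}
\label{sec:discuss}
Our bounds are deterministic and apply to every orbit, so they need no information about the attractors or physical measures of the model.
This is what permits the limit $t\to\infty$ to be taken before $N\to\infty$.
By Theorem~\ref{thm:sharp}, however, no estimate that is uniform over the frequencies and orbits allowed here can give the rate $1/N$ for the largest exponent at all subcritical couplings.
A proof of the laws of \citet{carlu2018} must use more, for instance that the frequencies are distinct or that the orbit is typical.

Several questions remain.
First, the factor $L$ in both theorems comes from a sum over dyadic time scales, and we do not know whether it is needed.
Second, our construction requires $K$ to be close to $K_c$, so the uniform rate may be faster at weak coupling.
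Finally, above $K_c$ one expects the largest exponent of a typical partially locked orbit to vanish as well. By Theorem~\ref{thm:sharp}(iii), this cannot hold for all orbits.

\appendix

\section{Additional Notation and Auxiliary Lemmas}
Except in the proof of Theorem~\ref{thm:sharp}, we take $K=1$, suppose that Assumption~\ref{asm:density} holds, and put $\rho=2\kappa/\pi$.

Let $M$ be the integer with $1/\varepsilon\le2^M<2/\varepsilon$, so that $M\le CL$, and let $J_0=[0,2^M)$.
For $0\le l\le M$, let $\mathcal P_l$ be the partition of $J_0$ into $2^l$ half-open intervals of equal length.
For $t\in J_0$, let $t_l$ be the left endpoint of the member of $\mathcal P_l$ that contains $t$, and put $I_l(t)=[t_{l-1},t_l)$ for $l\ge1$.
Then $t_0=0$ and $t-t_M<1$.
The interval $I_l(t)$ is either empty or the left sibling of that member of $\mathcal P_l$.
Proposition~\ref{prop:increments} gives, for every $l$,
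\begin{equation}\label{eq:level}
\sum_{I\in\mathcal P_l}\Big[\avg{\min\{|X_j(I)|,X_j(I)^2\}}+\avg{\min\{1,\Delta_j(I)^2\}}\Big]\le C\{E(J_0)+\varepsilon|J_0|\}\le C.
\end{equation}

The next lemma passes from integrals over the frequency to averages over the oscillators.
Part (iii) is the large sieve, which we prove by the argument of \citet{gallagher1967}.

\begin{lemma}\label{lem:sampling}
Let $F\ge0$ be integrable on $\R$, and let $P_y(x)=y/\{\pi(x^2+y^2)\}$.
\begin{enumerate}
\item[(i)] $\avg{\varepsilon^{-1}\int_{\omega_j-\varepsilon}^{\omega_j+\varepsilon}F\dd x}\le2\rho\int_\R F\dd x$.
\item[(ii)] $\avg{(P_y*F)(\omega_j)}\le\rho(1+\varepsilon/y)\int_\R F\dd x$ for every $y>0$.
\item[(iii)] For every bounded interval $J$, every $Y\in L^2(J)$ and every $\alpha\in\mathbb C^N$,
\begin{align*}
\Big\langle\Big|\int_JY(t)e^{-i\omega_jt}\dd t\Big|^2\Big\rangle&\le4\kappa(1+\varepsilon|J|)\int_J|Y|^2\dd t,\\
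\int_J|\avg{\alpha_je^{i\omega_jt}}|^2\dd t&\le4\kappa(1+\varepsilon|J|)\norm{\alpha}^2.
\end{align*}
\end{enumerate}
\end{lemma}

For an invertible real matrix $\Phi$, let $\dis(\Phi)=\sum_i|\log s_i(\Phi)|$.

\begin{lemma}\label{lem:dis}
We have $\dis(\Phi_1\Phi_2)\le\dis(\Phi_1)+\dis(\Phi_2)$.
If $\Phi$ is the propagator of $\dot y=A(t)y$ over an interval $J$, then $\dis(\Phi)\le\int_J\norm{A(t)}_{\mathrm{tr}}\dd t$.
\end{lemma}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Both $s_1$ and $1/s_N$ are submultiplicative.
Cutting $[0,t]$ into intervals of length $1/\varepsilon$ and a remainder, we see that it suffices to prove
\[ \max_i|\log s_i(D\varphi_T(\theta))|\le CLT^{1/2}\quad\text{for all }\theta\text{ and }0<T\le1/\varepsilon. \]
Since $B$ is positive semidefinite and $|c_j|\le|Z|$, Proposition~\ref{prop:increments} gives
\[ \log s_N\ge-\int_0^T|Z|\dd t\ge-\{TE([0,T])\}^{1/2}\ge-CT^{1/2}. \]

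We turn to $s_1$. Let $0<h\le T$.
Apply Fubini's theorem to \eqref{eq:defect}, and use Proposition~\ref{prop:second} with $\alpha_j=e^{2i\omega_j\tau}$ for each fixed $\tau$. This yields
\[ \int_0^{T-h}Q(s,h)\dd s\le h^2E([0,T])+Ch^2L^2+T\varepsilon^2h^2\le Ch^2L^2. \]
By Markov's inequality, the set of $s\in[0,T-h]$ for which $[s,s+h]$ is not quiet has measure at most $Ch^2L^2$.

Put $h_k=2^{-k}T^{1/2}/L$ for $k\ge0$.
For $\sigma\in[0,h_0)$, consider the grid intervals
\[ [\sigma+mh_k,\sigma+(m+1)h_k]\subset[0,T],\qquad m\in\mathbb Z,\ k\ge0, \]
and let $\mathcal N(\sigma)$ be the number of them that are not quiet.
Since $h_0/h_k$ is an integer,
\[ \frac1{h_0}\int_0^{h_0}\mathcal N(\sigma)\dd\sigma\le\sum_{k\ge0}\frac{Ch_k^2L^2}{h_k}\le CLT^{1/2}. \]
Fix $\sigma$ with $\mathcal N(\sigma)\le CLT^{1/2}$.
There are at most $T/h_0=LT^{1/2}$ grid intervals of length $h_0$, and they cover $[0,T]$ except for end pieces of total length at most $2h_0$.
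Starting from these intervals, repeatedly bisect every interval that is not quiet.
The procedure stops because $Q(s,h)\le3h^2$.
Each bisection adds one interval, so we end with at most $LT^{1/2}+\mathcal N(\sigma)$ intervals, all of them quiet.
Lemma~\ref{lem:quiet} applies to each of them, and on the end pieces the matrix of \eqref{eq:tangent} has norm at most $2$.
Hence $\log s_1\le CLT^{1/2}+4h_0\le CLT^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
By Lemma~\ref{lem:dis}, the first assertion follows once we show that $\dis(D\varphi_T(\theta))\le CLN$ for all $\theta$ and all $T\in J_0$.
Split $X_j(I_l(t))$ into its small and large parts,
\[ \xi_{jl}(t)=X_j(I_l(t))\mathbf 1\{|X_j(I_l(t))|\le1/8\},\qquad \zeta_{jl}(t)=X_j(I_l(t))-\xi_{jl}(t). \]
Define the weights
\[ q_j(t)=\exp\Big\{X_j([0,t])-\sum_{l=1}^M\zeta_{jl}(t)\Big\}. \]
The intervals $I_1(t),\dots,I_M(t)$ and $[t_M,t)$ partition $[0,t)$, and $|c_j|\le1$. Therefore
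\begin{equation}\label{eq:weights}
|\log q_j(t)|\le1+\sum_{l=1}^M|\xi_{jl}(t)|\le1+M/8.
\end{equation}
Put $y_j=q_jx_j$, so that $y(0)=x(0)$.
Between integer times the $\zeta_{jl}$ are constant, so $\dot q_j=c_jq_j$ and
\[ \dot y=\tilde By,\qquad \tilde B=\operatorname{diag}(q)B\operatorname{diag}(q)^{-1}. \]
At an integer time, $y_j$ is multiplied by the exponential of the jump of $-\sum_l\zeta_{jl}$.
Let $\operatorname{Var}$ denote total variation on $J_0$. Lemma~\ref{lem:dis} gives
\begin{equation}\label{eq:three}
\dis(D\varphi_T)\le\sum_j|\log q_j(T)|+\sum_{j,l}\operatorname{Var}(\zeta_{jl})+\int_{J_0}\norm{\tilde B}_{\mathrm{tr}}\dd t.
\end{equation}
The first term is at most $CLN$ by \eqref{eq:weights}.
For the second,
\[ \operatorname{Var}(\zeta_{jl})\le2\sum_{I\in\mathcal P_l}|X_j(I)|\mathbf 1\{|X_j(I)|>1/8\}\le16\sum_{I\in\mathcal P_l}\min\{|X_j(I)|,X_j(I)^2\}. \]
By \eqref{eq:level}, the sum over $j$ and $l$ is at most $CMN\le CLN$.

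For the third term, write $B=N^{-1}(\cos\theta\cos\theta^\top+\sin\theta\sin\theta^\top)$, with the functions applied to each coordinate.
By the Cauchy--Schwarz inequality,
\[ \norm{\tilde B}_{\mathrm{tr}}\le\norm{q\cos\theta}\norm{q^{-1}\cos\theta}+\norm{q\sin\theta}\norm{q^{-1}\sin\theta}\le\norm{q}\norm{q^{-1}}\le\avg{e^{2|\log q_j|}}. \]
Let $(j,t)$ be uniformly distributed on $\{1,\dots,N\}\times J_0$.
Each $I\in\mathcal P_l$ equals $I_l(t)$ with probability at most $2^{-l}$, so \eqref{eq:level} gives $\mathbb E\,\xi_{jl}(t)^2\le C2^{-l}$.
Let $l_*$ be the largest $l$ with $|\xi_{jl}(t)|>2^{-l/4}$, and put $l_*=0$ if there is none.
By Chebyshev's inequality, $\mathbb P(l_*=l)\le C2^{-l/2}$.
Moreover,
\[ \sum_l|\xi_{jl}(t)|\le l_*/8+\sum_{l\ge1}2^{-l/4}\le l_*/8+6. \]
Since $e^{1/4}<2^{1/2}$, it follows from \eqref{eq:weights} that
\[ \mathbb E\,e^{2|\log q_j(t)|}\le C\sum_{l\ge0}e^{l/4}2^{-l/2}\le C. \]
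The third term in \eqref{eq:three} is thus at most $C|J_0|\le C/\varepsilon\le CN$.
This proves the first assertion, and dividing by $t$ gives the bound on the exponents.

For the entropy, Ruelle's inequality \citep{ruelle1978} states that $h_\mu(\varphi_1)\le\int\sum_i\max(\lambda_i,0)\dd\mu$ for every invariant probability measure $\mu$ of the smooth map $\varphi_1$.
The variational principle \citep[Theorem~8.6]{walters1982} states that $h_{\mathrm{top}}(\varphi_1)=\sup_\mu h_\mu(\varphi_1)$.
Together they give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The matrix $KB$ is positive semidefinite with trace $K$.
Hence all singular values of $D\varphi_t$ are at least one and their product is $e^{Kt}$, which proves (i).

For $\Re p>0$, define
\[ \chi_n(p)=\frac K{2n}\sum_k\frac1{p-i\nu_k},\qquad \chi(p)=\frac K2\int_\R\frac{g(\nu)}{p-i\nu}\dd\nu. \]
The empirical distribution function of the $\nu_k$ is within $1/n$ of the distribution function of $g$, and $\nu\mapsto(p-i\nu)^{-1}$ has total variation $\pi/\Re p$.
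Integration by parts gives
\begin{equation}\label{eq:koksma}
|\chi_n(p)-\chi(p)|\le\pi K/(2n\Re p).
\end{equation}
The real part of $\chi$ is a Poisson integral of $\pi Kg/2$, so $\Re\chi\le K/K_c$.
Because $g$ is Lipschitz with compact support, $\chi$ is bounded.
Because $g$ is even and constant near zero, $\chi$ extends analytically to a neighborhood of $0$, with $\chi(0)=K/K_c$.
Consequently,
\begin{equation}\label{eq:chi}
|\chi(p)-K/K_c|\le CK|p|,\qquad \Re p>0.
\end{equation}

For (iii), take all $\beta_k=0$ and fix $p_0>0$ with $\chi(p_0)>1$.
On the positive axis $\chi_n$ is real and tends to zero at infinity.
By \eqref{eq:koksma}, for large $n$ there is $p\ge p_0$ with $\chi_n(p)=1$.
Then $y_k=Ke^{pt}/(p-i\nu_k)$ solves \eqref{eq:reduced}, so $\lambda_1\ge p_0$.

We prove (ii) in three steps.
Let $\eta=1-K/K_c\in(0,1/2]$.
Let $\nu_*\in(0,a/2]$ be a small constant, to be chosen in terms of $\eta$ and $g$.
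Terms written $o(1)$ tend to zero as $n\to\infty$ with $\eta$ and $\nu_*$ fixed.

\emph{Step 1: the chirp.}
Put $P=\pi/b$, $\alpha=4\nu_*/P$ and $\lambda=10\alpha^{1/2}$.
Then $\lambda$ is a positive constant times $N^{-1/2}$.
Let $\Psi$ be a $P$-periodic $C^1$ function whose derivative rises linearly from $-\nu_*$ to $\nu_*$ on $[0,P/2]$ and falls back linearly on $[P/2,P]$. Thus $|\ddot\Psi|=\alpha$ almost everywhere.
Expand $e^{2i\Psi(t)}=\sum_{k\in\mathbb Z}f_ke^{2ikbt}$.

Van der Corput's lemma \citep[Chapter~VIII, Proposition~2]{stein1993} states that $|\int_Ie^{i\phi}\dd t|\le C\mu^{-1/2}$ if $\phi$ is real and $|\ddot\phi|\ge\mu$ on the interval $I$.
Applied to $\phi=2(\Psi-kbt)$ on each half-period, it gives $|f_k|\le C/(P\alpha^{1/2})$.
For $|k|b>a$ we have $|\dot\phi|\ge|k|b$, and one integration by parts over a full period gives $|f_k|\le2\alpha/(kb)^2$.
Hence $\sum_{|k|b>a}|f_k|\le C\alpha/b\le C\nu_*$ for large $n$.

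Set $\beta_k=4n\eta\lambda f_k/K$ for $|k|b\le a$.
Since $n/P=K_c/2\le K$, we have $|\beta_k|\le C\eta$, with $C$ independent of $\nu_*$.
We choose $K_0\in[K_c/2,K_c)$ so that this bound is at most $1/2$ for $K\in(K_0,K_c)$.
Then the $\beta_k$ are admissible in \eqref{eq:family}, and for all $t$,
\begin{equation}\label{eq:chirp}
\Big|\frac K{2n}\sum_k\beta_ke^{2i\nu_kt}-2\eta\lambda e^{2i\Psi(t)}\Big|\le C\eta\lambda\nu_*.
\end{equation}
We claim that $\lambda_1\ge\lambda$. Suppose, to the contrary, that $\lambda_1<\lambda$.

\emph{Step 2: an equation in $L^2(\R)$.}
In the rest of this proof, $\norm{\cdot}$ denotes the norm of $L^2(\R;\mathbb C)$ or the corresponding operator norm.
Let $V_0(t)=\sin(\pi\lambda t)\mathbf 1\{0\le t\le1/\lambda\}$, so that $\norm{V_0}=(2\lambda)^{-1/2}$.
Solve \eqref{eq:reduced} with $KY$ in the first equation replaced by $KH$, where
\[ H=Y+\eta e^{\lambda t+i\Psi}V_0, \]
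and with $y=0$ for $t\le0$.
After time $1/\lambda$ the forcing vanishes.
Since $\lambda_1<\lambda$, the function $U=e^{-\lambda t-i\Psi}H$ belongs to $L^2(\R)$. It is zero for $t\le0$.
Substituting $y_k(t)=K\int_{-\infty}^te^{i\nu_k(t-s)}H(s)\dd s$ into the formula for $Y$, we obtain
\begin{equation}\label{eq:volterra}
\mathcal TU=\mathcal H\bar U+\eta V_0,\qquad \mathcal T=e^{-i\Psi}\{1-\chi_n(\lambda+\partial_t)\}e^{i\Psi}.
\end{equation}
Here $\chi_n(\lambda+\partial_t)$ is the Fourier multiplier $\chi_n(\lambda+i\xi)$, and $\mathcal H$ is the integral operator with kernel
\[ \mathbf 1\{s<t\}\,e^{-\lambda(t-s)-i\Psi(t)-i\Psi(s)}\frac K{2n}\sum_k\beta_ke^{i\nu_k(t+s)}. \]

Let $S$ be convolution with $\lambda e^{-\lambda t}\mathbf 1\{t>0\}$. Its multiplier is $\lambda/(\lambda+i\xi)$, so $\norm{S}\le1$ and $\norm{\partial_tS}\le\lambda$.
We have $|2\Psi((t+s)/2)-\Psi(t)-\Psi(s)|\le\alpha(t-s)^2/4$.
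Together with \eqref{eq:chirp} and Young's inequality, this gives
\begin{equation}\label{eq:H}
\norm{\mathcal H-2\eta S}\le2\eta\int_0^\infty\lambda e^{-\lambda\tau}\Big(\frac{\alpha\tau^2}4+C\nu_*\Big)\dd\tau\le\eta\Big(\frac1{100}+C\nu_*\Big).
\end{equation}
Since $n\lambda\to\infty$ and $\Re\chi\le1-\eta$, it follows from \eqref{eq:koksma} that $\mathcal T$ is invertible for large $n$, with $\norm{\mathcal T^{-1}}\le2/\eta$.
By \eqref{eq:koksma}, \eqref{eq:chi} and $|\dot\Psi|\le\nu_*$, every $V$ in the Sobolev space $H^1(\R)$ satisfies
\begin{equation}\label{eq:T}
\norm{(\mathcal T-\eta)V}\le\{C\nu_*+o(1)\}\norm{V}+C\norm{\dot V}.
\end{equation}
Take $V=2S\bar U+V_0$, for which $\norm{V}\le2(\norm{U}+\norm{V_0})$ and $\norm{\dot V}\le\pi\lambda(\norm{U}+\norm{V_0})$.
Then \eqref{eq:volterra} can be written as
\begin{equation}\label{eq:model}
U-2S\bar U=V_0+R,\qquad R=\mathcal T^{-1}\{(\eta-\mathcal T)V+(\mathcal H-2\eta S)\bar U\}.
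\end{equation}
By \eqref{eq:H} and \eqref{eq:T}, if $\nu_*$ is a small enough multiple of $\eta$ and $n$ is large, then
\begin{equation}\label{eq:R}
\norm{R}\le\Big\{\frac1{50}+\frac{C\nu_*}\eta+o(1)\Big\}(\norm{U}+\norm{V_0})\le\frac{\norm{U}+\norm{V_0}}{10}.
\end{equation}

\emph{Step 3: the contradiction.}
The map $U\mapsto U-2S\bar U$ acts on $\Re U$ by the multiplier $(i\xi-\lambda)/(i\xi+\lambda)$ and on $\Im U$ by $(i\xi+3\lambda)/(i\xi+\lambda)$.
Both have modulus at least one, so $\norm{U}\le\norm{V_0}+\norm{R}$.
With \eqref{eq:R}, this gives $\norm{R}\le(2/9)\norm{V_0}$.
Because $U$ vanishes on the negative axis,
\[ \int_0^\infty e^{-\lambda t}(S\Re U)\dd t=\frac12\int_0^\infty e^{-\lambda t}\Re U\dd t. \]
Integrating the real part of \eqref{eq:model} against $e^{-\lambda t}$ on $(0,\infty)$ therefore yields
\[ 0=\int_0^\infty e^{-\lambda t}(V_0+\Re R)\dd t\ge\frac2{\pi e\lambda}-\frac{\norm{R}}{(2\lambda)^{1/2}}\ge\frac1\lambda\Big(\frac2{\pi e}-\frac19\Big)>0. \]
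This contradiction shows that $\lambda_1\ge\lambda$ and proves (ii).
\end{proof}

\section{Proofs of Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:increments}]
Write $E=E(J)$ and $h=|J|$, and omit $J$ from $X_j$ and $\Delta_j$.
By Lemma~\ref{lem:trace} and Lemma~\ref{lem:sampling}(ii),
\begin{equation}\label{eq:meanW}
\avg{2\Re W(\omega_j+iy)}\le2\rho(1+\varepsilon/y)\frac\pi4E=\kappa(1+\varepsilon/y)E.
\end{equation}
Apply \eqref{eq:test-X} to $\vartheta=\theta_j$ with $y=2\varepsilon/(1-\kappa)$, and average over $j$.
By \eqref{eq:balance},
\[ E\le\frac{1+\kappa}2E+2\log2+\frac{2\varepsilon h}{1-\kappa}. \]
Hence $E\le C(1+\varepsilon h)$.

Next, take $y=\varepsilon$ and put $U_j=\Re W(\omega_j+i\varepsilon)$.
Then $|X_j|\le(2U_j+\varepsilon h)+(8U_j)^{1/2}$.
For $r,r'\ge0$ we have $\min\{r+r',(r+r')^2\}\le2r+4r'^2$, as one sees by considering the cases $r\ge r'$ and $r<r'$.
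Thus $\min(|X_j|,X_j^2)\le36U_j+2\varepsilon h$, and \eqref{eq:meanW} gives the required bound on its average.

Finally, let $x_-\in(\omega_j-\varepsilon,\omega_j)$ and $x_+\in(\omega_j,\omega_j+\varepsilon)$.
Let $\vartheta_\pm$ be the real-valued solutions in Lemma~\ref{lem:test} with frequencies $x_\pm$ and the same initial value as $\theta_j$.
The comparison principle for scalar equations gives $\vartheta_-\le\theta_j\le\vartheta_+$ on $J$.
Consequently,
\[ \int_J\Im(Ze^{-i\vartheta_-})\dd t-\varepsilon h\le\Delta_j\le\int_J\Im(Ze^{-i\vartheta_+})\dd t+\varepsilon h. \]
With $F=\min(1,\Re W+|W|^2)$, it follows from \eqref{eq:test-D} that
\[ \min(1,\Delta_j^2)\le C\{F(x_-)+F(x_+)+\varepsilon h\}. \]
Average over $x_\pm$ and then over $j$.
Lemma~\ref{lem:sampling}(i) and Lemma~\ref{lem:trace} bound the result by $C(E+\varepsilon h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
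After a time shift, it suffices to bound the integral over $J_0$.
Put $A_j(t)=\alpha_ju_j(t)^2e^{-2i\omega_jt}$, and decompose
\[ A_j(t)=A_j(0)+\sum_{l=1}^M\{A_j(t_l)-A_j(t_{l-1})\}+\{A_j(t)-A_j(t_M)\}. \]
Multiplying by $e^{2i\omega_jt}$ and averaging over $j$ expresses $\avg{\alpha_ju_j^2}$ as a sum of $M+2$ functions.
We show that each has norm at most $C$ in $L^2(J_0)$.

The substitution $t\mapsto2t$ in Lemma~\ref{lem:sampling}(iii) gives $\int_I|\avg{\gamma_je^{2i\omega_jt}}|^2\dd t\le10\norm{\gamma}^2$ for every interval $I\subset J_0$ and every $\gamma\in\mathbb C^N$.
This handles the first function.
The coefficient $A_j(t_l)-A_j(t_{l-1})$ is constant on each member of $\mathcal P_l$, and its modulus is at most $2\min\{1,|\Delta_j(I_l(t))|\}$.
The squared norm of the function at level $l$ is therefore at most $40\sum_{I\in\mathcal P_l}\avg{\min\{1,\Delta_j(I)^2\}}$, which is bounded by \eqref{eq:level}.
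The last function is at most $2\int_{t_M}^t|Z|\dd s\le2E([t_M,t_M+1])^{1/2}$ in modulus, so its squared norm is at most $4E(J_0)\le C$.
Minkowski's inequality and $M\le CL$ complete the proof.
\end{proof}

\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $(\psi_1,\psi_2)(t,\omega)$ be the solution of
\begin{equation}\label{eq:dirac}
\dot\psi_1=\tfrac12\bar Z\psi_2,\qquad \dot\psi_2=i\omega\psi_2+\tfrac12Z\psi_1
\end{equation}
with initial value $(1,0)$.
It is entire in $\omega$, and the derivative of $|\psi_1|^2-|\psi_2|^2$ is $2(\Im\omega)|\psi_2|^2$.
Hence $|\psi_1|^2\ge1+|\psi_2|^2$ for $\Im\omega\ge0$, with equality for real $\omega$.
The ratio $z=\psi_2/\psi_1$ solves \eqref{eq:riccati} and has modulus less than one, and $\psi_1(h,\omega)=e^{W(\omega)}$.
This gives the regularity of $W$, the inequality $\Re W\ge0$, and
\begin{equation}\label{eq:z}
|z(h,\omega)|^2\le1-e^{-2\Re W(\omega)}\le2\Re W(\omega).
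\end{equation}
For $\omega=iy$, we have $z(t)=\frac12\int_0^te^{-y(t-s)}(Z-\bar Zz^2)\dd s$.
Thus $|z|\le1/y$, and $yz(t)\to Z(t)/2$ as $y\to\infty$ for every $t>0$.
By dominated convergence, $yW(iy)\to E(J)/4$.

A nonnegative harmonic function $f$ on the upper half-plane that is continuous on its closure has the form $f(x+iy)=\gamma y+(P_y*f)(x)$ with $\gamma\ge0$ \citep[Chapter~I, Theorem~3.5]{garnett2007}.
If $yf(iy)$ has a finite limit as $y\to\infty$, then $\gamma=0$, and by monotone convergence the limit equals $\pi^{-1}\int_\R f\dd x$.
Taking $f=\Re W$ gives the Poisson representation and the first identity.
The same argument applies to $f=\Re\{W/(1+W)\}$, which has the same limit.
With $r=\Re W+|W|^2$, we have
\[ f=\frac r{|1+W|^2}\ge\frac r{1+2r}\ge\frac{\min(1,r)}3, \]
which gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Put $v=e^{i\vartheta}$ and $D(t)=\exp(\frac12\int_0^t\bar Zv\dd s)$.
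Since $\dot v=ixv+(Z-\bar Zv^2)/2$, the pair $(D,Dv)$ solves \eqref{eq:dirac} at $\omega=x$ with initial value $(1,v(0))$.
At a real frequency, the solution with initial value $(0,1)$ is $e^{ixt}(\bar\psi_2,\bar\psi_1)$.
Hence
\begin{equation}\label{eq:D}
D(t)=\psi_1(t,x)+v(0)e^{ixt}\bar\psi_2(t,x)=\psi_1(t,x)\{1+\beta(t)\},\qquad|\beta(t)|=|z(t,x)|<1.
\end{equation}
By continuity in time, $\frac12\int_J\bar Zv\dd t=W(x)+\log\{1+\beta(h)\}$ with the principal logarithm.
Taking imaginary parts, we get
\[ \Big|\int_J\Im(Z\bar v)\dd t\Big|\le2|W(x)|+2\arcsin|z(h,x)|\le2|W(x)|+\pi|z(h,x)|. \]
Now \eqref{eq:test-D} follows from \eqref{eq:z}.

For \eqref{eq:test-X}, let $\psi_1$, $\psi_2$ and $z$ be evaluated at $x+iy$, and put
\[ \Omega=\psi_1\bar D-\psi_2\overline{Dv}=\psi_1\bar D(1-z\bar v). \]
Then $\Omega(0)=1$, and \eqref{eq:dirac} gives $\dot\Omega=y\psi_2\overline{Dv}$.
Thus $\dot\Omega/\Omega=yz\bar v/(1-z\bar v)$, whose real part is at least $-y/2$ because $|z\bar v|<1$.
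It follows that
\[ e^{-yh/2}\le|\Omega(h)|\le e^U|D(h)|\{1+|z(h,x+iy)|\}. \]
In view of \eqref{eq:z}, the right-hand side of \eqref{eq:test-X} is therefore an upper bound for $-2\log|D(h)|$, for every initial value $v(0)$.
As $v(0)$ ranges over the unit circle, \eqref{eq:D} shows that the extreme values of $|D(h)|$ are $|\psi_1(h,x)|\pm|\psi_2(h,x)|$, and their product is one.
The same upper bound thus holds for $2\log|D(h)|$.
Since $2\log|D(h)|=\int_J\Re(Z\bar v)\dd t$, this proves \eqref{eq:test-X}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
Take $s=0$ and $\delta\le1$.
The hypothesis implies that $\int_0^h|Z|\dd t\le\delta$, $\varepsilon h\le\delta$ and $h\int_0^h|G_0|^2\dd\tau\le\delta^2$.
Let $\mathcal Y=(\int_0^h|Y|^2\dd t)^{1/2}$.
By \eqref{eq:tangent}, the derivative of $\norm{x}^2$ is $2|Y|^2-2\avg{c_jx_j^2}$.
Since $|c_j|\le|Z|$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:energy}
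e^{-2\delta}\{\norm{x(0)}^2+2\mathcal Y^2\}\le\norm{x(h)}^2\le e^{2\delta}\{\norm{x(0)}^2+2\mathcal Y^2\}.
\end{equation}
It therefore suffices to show that $\mathcal Y\le C\norm{x(0)}$.

Put $R_j(t)=\exp(\int_0^t\bar Zu_j\dd r)$, so that $e^{X_j([0,t])}\bar u_j(t)=\bar u_j(0)e^{-i\omega_jt}R_j(t)$.
These weights satisfy $R_j(0)=1$ and $|\dot R_j|\le e^\delta|Z|$.
Let $F_r(\omega)=\int_r^hY(t)e^{-i\omega t}\dd t$.
By variation of constants and Fubini's theorem,
\begin{equation}\label{eq:duhamel}
e^{X_j([0,h])}x_j(h)=x_j(0)+\Re\{\bar u_j(0)F_0(\omega_j)\}+\Re\Big\{\bar u_j(0)\int_0^h\dot R_j(r)F_r(\omega_j)\dd r\Big\}.
\end{equation}
By Lemma~\ref{lem:sampling}(iii), $\avg{|F_r(\omega_j)|^2}\le4\kappa(1+\delta)\mathcal Y^2$ for every $r\in[0,h]$.
Minkowski's inequality then shows that the last term in \eqref{eq:duhamel}, as a vector indexed by $j$, has norm at most $C\delta\mathcal Y$.
For the middle term,
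\[ \avg{[\Re\{\bar u_j(0)F_0(\omega_j)\}]^2}=\frac12\avg{|F_0(\omega_j)|^2}+\frac12\Re\int_0^h\!\!\int_0^hY(t)Y(t')\,\overline{G_0\Big(\frac{t+t'}2\Big)}\dd t\dd t'. \]
By the Cauchy--Schwarz inequality, the double integral has modulus at most $(2h\int_0^h|G_0|^2\dd\tau)^{1/2}\mathcal Y^2\le2^{1/2}\delta\mathcal Y^2$.
The right-hand side is thus at most $(2\kappa+3\delta)\mathcal Y^2$.
Combining \eqref{eq:energy} and \eqref{eq:duhamel}, we obtain
\[ e^{-\delta}2^{1/2}\mathcal Y\le\norm{x(h)}\le e^\delta\big[\norm{x(0)}+\{(2\kappa+3\delta)^{1/2}+C\delta\}\mathcal Y\big]. \]
Since $\kappa<1$, a sufficiently small $\delta$ gives $\mathcal Y\le C\norm{x(0)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
There are finitely many frequencies, so the bound in Assumption~\ref{asm:density} also holds for half-open intervals of length $\varepsilon$.
Hence an open interval of length $\ell$ contains at most $\rho\varepsilon N\lceil\ell/\varepsilon\rceil\le\rho N(\ell+\varepsilon)$ frequencies.
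Part (i) follows from Fubini's theorem and the case $\ell=2\varepsilon$.
The superlevel sets of $P_y$ are intervals, so
\[ \avg{P_y(x-\omega_j)}\le\rho\int_0^{P_y(0)}(|\{P_y>r\}|+\varepsilon)\dd r=\rho\Big(1+\frac\varepsilon{\pi y}\Big), \]
which gives (ii).

For (iii), we may center $J$ at zero.
Put $\hat Y(\omega)=\int_JYe^{-i\omega t}\dd t$.
By Plancherel's theorem, $\int_\R|\hat Y|^2=2\pi\int_J|Y|^2$ and $\int_\R|\hat Y'|^2\le(|J|/2)^2\int_\R|\hat Y|^2$.
Average the inequality
\[ |\hat Y(\omega_j)|^2\le\int_{\omega_j}^{\omega_j+\varepsilon}(\varepsilon^{-1}|\hat Y|^2+2|\hat Y||\hat Y'|)\dd\omega \]
over $j$, and note that each point lies in at most $\rho\varepsilon N$ of the intervals $(\omega_j,\omega_j+\varepsilon)$.
This gives $\avg{|\hat Y(\omega_j)|^2}\le2\pi\rho(1+\varepsilon|J|)\int_J|Y|^2\dd t$, which is the first inequality because $2\pi\rho=4\kappa$.
The second is the same bound for the adjoint operator.
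\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dis}]
The operator norm of the exterior power $\wedge^k\Phi$ is $s_1\cdots s_k$. Therefore
\[ \dis(\Phi)=\max_{0\le k\le N}\log\norm{\wedge^k\Phi}_{\mathrm{op}}+\max_{0\le k\le N}\log\norm{\wedge^k\Phi^{-1}}_{\mathrm{op}}, \]
and both terms are subadditive under matrix products.
Let $\mu_+(t)$ and $-\mu_-(t)$ be the sums of the positive and of the negative eigenvalues of $(A+A^\top)/2$.
The symmetric part of the generator induced on the $k$th exterior power has sums of $k$ of these eigenvalues as its spectrum, which thus lies in $[-\mu_-,\mu_+]$.
Hence the two terms are at most $\int_J\mu_+\dd t$ and $\int_J\mu_-\dd t$, respectively.
Finally, $\mu_++\mu_-=\norm{(A+A^\top)/2}_{\mathrm{tr}}\le\norm{A}_{\mathrm{tr}}$.
\end{proof}

\end{document}
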